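# A short proof that an action Lie groupoid is recovered from its Dirac bialgebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kališnik showed that an action Lie groupoid $M\rtimes H$ is the spectral groupoid of its locally convex bialgebroid $\mathrm{Dirac}(M\rtimes H)$. His proof uses a density theorem and a reflexivity theorem for transversal distributions. We give a self-contained proof in which one inequality for difference quotients replaces both. As a complement, we show that the antipode of this bialgebroid need not be continuous, which answers a question left open in his paper.

## 1. Known results and what is new

Mrčun [6, 7] reconstructed a sheaf from its coalgebra of compactly supported smooth functions, and an étale Lie groupoid from its Hopf algebroid. For a Lie group $H$ acting on $M$, this recovers $M\rtimes H$ with $H$ made discrete. Kališnik [2, Theorem 5.7] recovered the Lie groupoid itself, by giving the same Hopf algebroid the topology of transversal distributions.

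The difficult step is to show that the strong $C_c^\infty(M)$-dual of $\mathrm{Dirac}(M\rtimes H)$ is $C^\infty(M\times H)$ [2, Theorem 3.9]. The proof in [2], which is the only one I know of, has four parts.

1. Transversal distributions are identified with smooth $\mathcal E'(H)$-valued functions, and their topology is described by an explicit neighbourhood basis [3, 4].
2. Dirac families are shown to be dense, by smoothing, Riemann sums and patching [2, Propositions 3.6–3.8].
3. A functional is extended to all transversal distributions. It is then represented by a smooth function using the reflexivity theorem, which is the main result of the separate paper [3].
4. A further argument shows that the resulting bijection is open.

**What is new.** We read off the representing function directly from a functional. A single inequality, (4) below, then shows both that this function is smooth and that it depends continuously on the functional. Parts 1–3 disappear, and we never leave the space of finite sums of Dirac families. This argument is Section 3. Beyond calculus, it uses only the Arzelà–Ascoli and Banach–Steinhaus theorems.

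Section 4 checks the remaining assertions directly, so no result of [2, 3, 4, 6, 7] is assumed. The hypotheses and conclusions are those of [2], including the topological ones. Section 5, which the proof does not need, answers the question in [2, Remark 5.4].

**Credit for ideas.** Testing smoothness by bounded difference quotients is classical. It is central to the calculus of Frölicher and Kriegl [1], who also use Dirac masses to linearize smooth maps. Bounded sets of difference quotients of Dirac masses already occur in part 4 of Kališnik's proof. The observation here is that such sets also give surjectivity. The computation of grouplike germs is a special case of Mrčun's [6, 7].

## 2. Definitions and statement

Manifolds are Hausdorff and second countable. Functions are complex-valued unless stated otherwise. Let $M,N$ be manifolds and put $P=M\times N$. Give $C^\infty(P)$ its Fréchet topology and $R=C_c^\infty(M)$ its LF topology. The inclusion $R\to C^\infty(M)$ is continuous, and the two topologies agree on functions supported in a fixed compact set. For $f\in R$, let $1_f\in R$ denote any function with $1_ff=f$. The following definitions are those of [2].

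**The coalgebra.** For $f\in R$ and $y\in N$, define
$$f\delta_y:C^\infty(P)\to R,\qquad (f\delta_y)(F)=f\,F(\cdot,y).$$
Let $A=\mathrm{Dirac}_\pi(M\times N)$ be the $R$-module of finite sums of these maps. Testing on functions of $y$ alone shows that $A=\bigoplus_{y\in N}R\delta_y$. The topology of $A$ is given by the seminorms
$$u\mapsto\sup_{F\in B}q(u(F)),$$
where $B\subset C^\infty(P)$ is bounded and $q$ is a continuous seminorm on $R$.

Since $R$ has local units, $A\otimes_RA=\bigoplus_{y,z}R\delta_{y,z}$, where $f\delta_y\otimes g\delta_z=fg\,\delta_{y,z}$. The formulas
$$\Delta(f\delta_y)=f\delta_y\otimes 1_f\delta_y=f\delta_{y,y},\qquad \epsilon(f\delta_y)=f$$
make $A$ a cocommutative coalgebra over $R$.

**The dual.** Let $A'$ be the module of continuous $R$-linear maps $A\to R$. Its strong topology is given by the seminorms $\phi\mapsto\sup_{u\in D}q(\phi(u))$, with $D\subset A$ bounded. Its product and involution are
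$$\phi\psi=(\phi\otimes\psi)\circ\Delta,\qquad \bar\phi(u)=\overline{\phi(\bar u)},$$
where $\overline{f\delta_y}=\bar f\delta_y$. Put $A'_{\mathbb R}=\{\phi:\bar\phi=\phi\}$.

Each $F\in C^\infty(P)$ defines $\hat F\in A'$ by $\hat F(u)=u(F)$. We give $A\otimes_RA$ the seminorms
$$w\mapsto\sup_{F,G\in B}q\big((\hat F\otimes\hat G)(w)\big),$$
with $B$ and $q$ as above.

**The spectral bundle.** Let $I_x\subset R$ be the ideal of functions vanishing near $x\in M$. Then $A_x=A/I_xA$ is a coalgebra over the ring of germs $R_x=R/I_x$. Write $a|_x$ for the class of $a\in A$. An element $\xi\in A_x$ is *grouplike* if $\Delta\xi=\xi\otimes\xi$ and $\epsilon\xi=1$. Let $\mathcal B_{sp}(A)\to M$ be the disjoint union of the sets of grouplike elements, and define
$$\Phi:P\to\mathcal B_{sp}(A),\qquad \Phi(x,y)=(f\delta_y)|_x,\quad f=1\text{ near }x.$$

Let $\operatorname{Spec}A'_{\mathbb R}$ be the set of nonzero $\mathbb R$-algebra homomorphisms $A'_{\mathbb R}\to\mathbb R$. It carries the weak-$*$ topology and the smooth structure whose real smooth functions are the maps $\chi\mapsto\chi(\phi)$, $\phi\in A'_{\mathbb R}$. These are transferred to $\mathcal B_{sp}(A)$ by
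$$\Theta:\mathcal B_{sp}(A)\to\operatorname{Spec}A'_{\mathbb R},\qquad \Theta(a|_x)(\phi)=\phi(a)(x).$$
The existence of this smooth structure and the bijectivity of $\Theta$ are part of the theorem.

**The bialgebroid.** Suppose $N=H$ is a Lie group acting smoothly on $M$ from the right. In $M\rtimes H$, the arrow $(x,h)$ has target $x$ and source $xh$, and $(x,h)(xh,k)=(x,hk)$. Put $(h\cdot f)(x)=f(xh)$. The Dirac bialgebroid $\mathrm{Dirac}(M\rtimes H)$ is $A$ with the convolution product and antipode
$$(f\delta_h)(g\delta_k)=f\,(h\cdot g)\,\delta_{hk},\qquad S(f\delta_h)=(h^{-1}\cdot f)\,\delta_{h^{-1}}.\tag{1}$$
As an algebra, this is the usual crossed product of $R$ by the abstract group $H$. It contains $R=R\delta_e$ and has local units in $R$.

To say that $A$ is a *locally convex bialgebroid with antipode* means the following.

* The two right $R$-actions on $A\otimes_RA$ agree on $\Delta(A)$.
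* On $R$, the maps $\epsilon$ and $S$ are the identity and $\Delta$ is the canonical embedding.
* $\Delta(ab)=\Delta(a)\Delta(b)$ and $\epsilon(ab)=\epsilon(a\,\epsilon(b))$.
* $S^2=\mathrm{id}$, $S(ab)=S(b)S(a)$ and $\mu(S\otimes\mathrm{id})\Delta=\epsilon S$, where $\mu$ is the product.
* $\Delta$ and $\epsilon$ are continuous, and $\mu$ is separately continuous.

**The spectral groupoid.** Call $a\in A$ *admissible* if, for some $a'\in A$,
$$\Delta a=a\otimes a',\qquad \Delta(Sa)=Sa'\otimes Sa.$$
These are the "$S$-invariant weakly grouplike" elements of [2, 6]. The arrows of $\mathcal{AG}_{sp}(A)$ are the elements $a|_x\in\mathcal B_{sp}(A)$ with $a$ admissible, and its smooth structure comes from $\Theta$.

The target of $a|_x$ is $x$. Its source is the point $x'$ such that $\epsilon(S(\eta a))(x')=\eta(x)$ for all $\eta\in R$ supported sufficiently near $x$. The unit at $x$ is $1\in R_x$. On admissible representatives, the product and inverse are
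$$a|_x\,b|_{x'}=(ab)|_x,\qquad (a|_x)^{-1}=(Sa)|_{x'}.$$

**Theorem** (Kališnik [2]).

**(a)** *The map $F\mapsto\hat F$ is an isomorphism $C^\infty(M\times N)\to A'$ of locally convex $R$-modules.*

**(b)** *This map preserves products and involutions, and $\Delta$ and $\epsilon$ are continuous. The manifold $\mathcal B_{sp}(A)$ is well defined, and $\Phi:M\times N\to\mathcal B_{sp}(A)$ is a diffeomorphism over $M$.*

**(c)** *For every action Lie groupoid, $A=\mathrm{Dirac}(M\rtimes H)$ is a locally convex bialgebroid with antipode, and $\Phi:M\rtimes H\to\mathcal{AG}_{sp}(A)$ is an isomorphism of Lie groupoids.*

This comprises Theorems 3.9, 4.4 and 5.7 and Propositions 4.1, 4.2 and 5.3 of [2].

## 3. The duality: proof of (a)

In any $\mathbb R^d$, write $Q_r=[-r,r]^d$. For a map $G$ from $\mathbb R^d$ to a vector space and a multi-index $\gamma$, put
$$\nabla_{i,t}G(z)=\frac{G(z+te_i)-G(z)}{t},\qquad \nabla_t^\gamma=\nabla_{1,t}^{\gamma_1}\cdots\nabla_{d,t}^{\gamma_d}.$$
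For scalar $G$, put
$$[G]_{\gamma,r}=\sup_{0<t\le1}\ \sup_{Q_r}|\nabla_t^\gamma G|,\qquad \|G\|_{\gamma,r}=\sup_{Q_r}|\partial^\gamma G|.$$
The first quantity is defined, though possibly infinite, for every function $G$. We use the second only for smooth $G$.

**Lemma.** *If $G:\mathbb R^d\to\mathbb C$ is smooth, then*
$$\|G\|_{\gamma,r}\le[G]_{\gamma,r}\le\|G\|_{\gamma,r+|\gamma|}.\tag{2}$$
*Conversely, any function for which all $[G]_{\gamma,r}$ are finite is smooth.*

*Proof.* Iterate the formula $\nabla_{i,t}G(z)=\int_0^1\partial_iG(z+ste_i)\,ds$. It shows that $\nabla_t^\gamma G(z)$ is an average of values of $\partial^\gamma G$ on $z+Q_{t|\gamma|}$. This gives the right inequality, and letting $t\to0$ gives the left one.

For the converse, the bounds with $|\gamma|=1$ show that $G$ is locally Lipschitz. Let $\rho_j\ge0$ be smooth, of integral $1$, and supported in $Q_{1/j}$. The smooth functions $G_j=G*\rho_j$ tend to $G$ pointwise. Difference quotients commute with convolution, so
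$$\|G_j\|_{\gamma,r}\le[G_j]_{\gamma,r}\le[G]_{\gamma,r+1}.$$
By Arzelà–Ascoli, a subsequence converges in $C^\infty(\mathbb R^d)$. Its limit is $G$. ∎

*Proof of (a).* The map $F\mapsto\hat F$ is clearly $R$-linear and injective. A bounded set $D\subset A$ is a pointwise bounded family of operators on the Fréchet space $C^\infty(P)$, so it is equicontinuous by Banach–Steinhaus. Thus each seminorm $F\mapsto\sup_{u\in D}q(u(F))$ is continuous, which means that $F\mapsto\hat F$ is continuous.

*The inverse.* Let $\phi\in A'$. For $f,g\in R$ we have
$$g\,\phi(f\delta_y)=\phi(fg\delta_y)=f\,\phi(g\delta_y).$$
Hence the number $F_\phi(x,y)=\phi(g\delta_y)(x)$, where $g(x)=1$, does not depend on $g$, and
$$\phi(f\delta_y)=f\,F_\phi(\cdot,y).\tag{3}$$
It remains to show that $F_\phi$ is smooth and depends continuously on $\phi$. Both questions are local, so we work in charts $\mathbb R^m\subset M$ and $\mathbb R^n\subset N$.

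*A bounded set.* Fix $r>0$ and multi-indices $\alpha\in\mathbb N_0^m$, $\beta\in\mathbb N_0^n$. Choose $f\in C_c^\infty(\mathbb R^m)\subset R$ equal to $1$ on $Q_{r+|\alpha|}$, and $s\ge r$ with $\operatorname{supp}f\subset Q_s$. Taking difference quotients of the map $y\mapsto f\delta_y$, put
$$u_{y,t}=\nabla_t^\beta(f\delta_y)\in A,\qquad D=\{u_{y,t}:y\in Q_r,\ 0<t\le1\}.$$
For $G\in C^\infty(P)$ and $u_{y,t}\in D$, the function $u_{y,t}(G)=\nabla_t^{(0,\beta)}(fG)(\cdot,y)$ is supported in $\operatorname{supp}f$. By (2), applied to $\partial_x^\nu(fG)$, its derivatives satisfy
$$|\partial_x^\nu\,u_{y,t}(G)|\le\|fG\|_{(\nu,\beta),\,s+|\beta|}.$$
The right side is bounded when $G$ ranges over a bounded set. So $D$ is bounded in $A$.

*The inequality.* By (3), the smooth function $\phi(u_{y,t})$ equals $\nabla_t^{(0,\beta)}F_\phi(\cdot,y)$ on $Q_{r+|\alpha|}$. Apply $\nabla_t^\alpha$ to this function and use (2). We obtain
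$$\boxed{\ [F_\phi]_{(\alpha,\beta),\,r}\ \le\ \sup_{u\in D}\|\phi(u)\|_{\alpha,\,r+|\alpha|}\ }\tag{4}$$
The right side is one of the defining seminorms of $A'$. In particular it is finite, so $F_\phi$ is smooth by the Lemma, and $\phi=\widehat{F_\phi}$ by (3).

By (2), the left side is at least $\|F_\phi\|_{(\alpha,\beta),r}$. These seminorms, taken over all product charts, define the topology of $C^\infty(P)$. So $\phi\mapsto F_\phi$ is continuous. ∎

## 4. The reconstruction

### Proof of (b)

On the generators $u=f\delta_y$, and hence on all of $A$, we have
$$(\hat F\otimes\hat G)(\Delta u)=u(FG),\qquad \epsilon(u)=u(1),\qquad \overline{\bar u(F)}=u(\bar F).$$
So $F\mapsto\hat F$ preserves products, units and involutions, and $\epsilon$ is continuous. The first identity also shows that $\Delta$ is continuous, because $\{FG:F,G\in B\}$ is bounded whenever $B$ is. By (a), we may identify $A'_{\mathbb R}$ with $C^\infty(P,\mathbb R)$.

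Next, $A_x=\bigoplus_yR_x\delta_y$. An element $\sum\xi_y\delta_y$ is grouplike exactly when
$$\xi_y^2=\xi_y,\qquad \xi_y\xi_z=0\ \ (y\ne z),\qquad \sum\xi_y=1.$$
The only idempotent germs are $0$ and $1$. So the grouplike elements are the $\delta_y$, and $\Phi$ is a bijection over $M$.

We have $\Theta(\Phi(p))(\hat F)=F(p)$. Thus $\Theta\circ\Phi$ is the evaluation map $P\to\operatorname{Spec}C^\infty(P,\mathbb R)$. Bump functions show that this map is a topological embedding.

It is onto by a classical argument (compare [5, Problem 1-C]). Suppose a character $\chi$ is not an evaluation. Then for each $p$ there is $G_p\in\ker\chi$ with $G_p(p)\neq0$. Choose a proper smooth function $W:P\to\mathbb R$. Finitely many sets $\{G_{p_i}\ne0\}$ cover the compact set $W^{-1}(\chi(W))$. Then
$$(W-\chi(W))^2+\sum_iG_{p_i}^2$$
is an invertible element of $\ker\chi$, which is impossible.

So $\Theta\circ\Phi$ is a homeomorphism, and under it the functions $\chi\mapsto\chi(\phi)$ correspond exactly to $C^\infty(P,\mathbb R)$. Therefore the required smooth structure exists, $\Theta$ is bijective, and $\Phi$ is a diffeomorphism. ∎

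### Proof of (c)

*The algebraic axioms.* It suffices to take $a=f\delta_h$ and $b=g\delta_k$. Both right actions of $\eta\in R$ send $\Delta a$ to $f\,(h\cdot\eta)\,\delta_{h,h}$. The conditions on $R$ and the identity $S^2=\mathrm{id}$ are immediate. By (1),
$$\begin{aligned}
\Delta(ab)&=f\,(h\cdot g)\,\delta_{hk,hk}=\Delta(a)\Delta(b),\\
\epsilon(ab)&=f\,(h\cdot g)=\epsilon(a\,\epsilon(b)),\\
S(ab)&=((hk)^{-1}\cdot f)\,(k^{-1}\cdot g)\,\delta_{(hk)^{-1}}=S(b)S(a),\\
\mu(S\otimes\mathrm{id})\Delta a&=h^{-1}\cdot(f1_f)=\epsilon(Sa).
\end{aligned}$$

*Continuity.* The maps $\Delta$ and $\epsilon$ are continuous by (b). Fix $b=g\delta_k$ and define continuous operators on $C^\infty(P)$ by
$$(K_1F)(x,h)=g(xh)F(x,hk),\qquad (K_2F)(x,h)=F(xk^{-1},kh).$$
By (1), for every $u\in A$,
$$(ub)(F)=u(K_1F),\qquad (bu)(F)=g\,\big(k\cdot u(K_2F)\big).$$
So multiplication by $b$ on either side composes $u$ with fixed continuous operators on $C^\infty(P)$ and $R$. Such composition is continuous for uniform convergence on bounded sets. Hence the product is separately continuous.

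*The groupoid.* Each $f\delta_h$ is admissible, with $a'=1_f\delta_h$. So every element of $\mathcal B_{sp}(A)$ is an arrow, and by (b), $\Phi$ is a diffeomorphism onto $\mathcal{AG}_{sp}(A)$. It clearly preserves targets and units.

Let $a$ be any admissible representative of $\Phi(x,h)$. Near $x$, its coefficient at $\delta_h$ is $1$ and its other coefficients vanish.

* *Source.* For $\eta$ supported near $x$ we have $\eta a=\eta\delta_h$, so $\epsilon(S(\eta a))(x')=\eta(x'h^{-1})$. The source is therefore $xh$.

* *Product.* If $b=\sum g_j\delta_j$ represents $\Phi(xh,k)$, then
$$(ab)|_x=\sum_j(h\cdot g_j)|_x\,\delta_{hj}=\Phi(x,hk).$$

* *Inverse.* Write $Sa=\sum c_j\delta_j$ and $Sa'=\sum c_j'\delta_j$. Admissibility gives $c_i'c_i=c_i$, and $c_i'c_j=0$ for $i\ne j$. Hence $c_ic_j=0$ for $i\ne j$. By (1), $c_{h^{-1}}=1$ near $xh$, so $(Sa)|_{xh}=\Phi(xh,h^{-1})$.

Thus the structure maps are independent of representatives, and $\Phi$ identifies them with those of $M\rtimes H$. So $\Phi$ is an isomorphism of Lie groupoids. ∎

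## 5. Complement: the antipode need not be continuous

Remark 5.4 of [2] leaves open whether $S$ is always continuous. The following example shows that this cannot be added to part (c).

**Proposition.** *Let $H=\mathbb R/2\pi\mathbb Z$ act on $M=H$ by translation. Then the antipode of $\mathrm{Dirac}(M\rtimes H)$ is not continuous.*

*Proof.* For an integer $n\ge4$, put $t=\pi/n$ and
$$\lambda_n(G)=\frac1{2n}\sum_{j=0}^{2n-1}(-1)^jG(jt),\qquad u_n=\frac1{2n}\sum_{j=0}^{2n-1}(-1)^je^{inx}\,\delta_{jt}\in A,$$
where $G\in C^\infty(H)$. Translating $G$ by $t$ changes the sign of $\lambda_n(G)$, so $\lambda_n(G)=-\frac t2\lambda_n(\nabla_tG)$. Iterating and using (2), we get
$$|\lambda_n(G)|\le\Big(\frac{\pi}{2n}\Big)^p\sup|G^{(p)}|\qquad\text{for every }p\ge0.$$

Now $u_n(F)(x)=e^{inx}\lambda_n(F(x,\cdot))$. By the Leibniz rule and the estimate with $p=m+1$, its $m$-th derivative is $O(1/n)$, uniformly in $x$ and for $F$ in a bounded set. Thus $u_n\to0$ in $A$. However,
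$$\epsilon(Su_n)=\frac1{2n}\sum_{j=0}^{2n-1}(-1)^je^{in(x-jt)}=e^{inx},$$
which does not tend to $0$. Since $\epsilon$ is continuous, $S$ is not. ∎
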